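\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\def\CC{{\mathbb{C}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\bigO{\mathcal{O}}

\title[Darboux polynomials and rational first integrals: a short proof]{Darboux polynomials and rational first integrals in polynomial time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D=A\partial_X+B\partial_Y$, where $A,B\in\ZZ[X,Y]$ have degree at most $d$ and height at most $\mathcal{H}$. G.~Ch\`eze proved that the irreducible Darboux polynomials of $D$ of degree at most $N$, when they are finite in number, and a rational first integral of degree at most $N$, when there is one, can be computed in time polynomial in $d$, $N$ and $\log(\mathcal{H})$. We give a short proof of both results. It rests on one observation: if we take the first vanishing Wronskian of the monomials and replace its last row by the monomials in two new variables, then the numerator and the denominator of a first integral of minimal degree appear among the coefficients of the resulting determinant. The proof does not use the theorems of Darboux--Jouanolou, Bertini or L\"uroth, the spectrum of a rational function, or a search for a good point.
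\end{abstract}

\maketitle

\section*{Introduction}
We consider a polynomial vector field in the plane and its derivation,
$$\dot{X}=A(X,Y),\quad \dot{Y}=B(X,Y),\qquad D=A\partial_X+B\partial_Y,$$
with $A,B\in\ZZ[X,Y]$. A \emph{Darboux polynomial} is a non-zero $f\in\CC[X,Y]$ such that $D(f)=gf$ for some polynomial $g$, its \emph{cofactor}. A \emph{rational first integral} is a non-constant $\mathcal{F}\in\CC(X,Y)$ such that $D(\mathcal{F})=0$.

In \cite{Cheze}, G.~Ch\`eze shows that both kinds of objects can be computed in polynomial time once a bound $N$ on their degree is given. The main tool is a Wronskian determinant $\mathcal{E}_N(D)$, the extactic curve. When it is non-zero, it is enough to factor it. The difficulty lies in the case $\mathcal{E}_N(D)=0$: one has to prove that there is a first integral \emph{of degree at most $N$}, and one has to find it. Here a single argument, Proposition \ref{Prop-main}, does both.

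\subsection*{Related results}
The extactic curve goes back to M.N.~Lagutinskii, see \cite{DLS}, and was found again by J.V.~Pereira \cite{Pereira}. It is divisible by the Darboux polynomials of degree at most $N$, and it vanishes exactly when there is a rational first integral of degree at most $N$; see \cite[Proposition 1 and Theorem 1]{Pereira}, and \cite{MS} for the criterion under Lagutinskii's name. Pereira proves the criterion by showing that all the leaves are algebraic and then applying Darboux's integrability theorem. It is also classical that suitable quotients of minors of the Wronskian matrix are first integrals; compare \cite[Theorem 5.3]{CLP}. These minors, however, have degree up to $\bigO(dN^4)$, so this does not by itself give the bound $N$.

In \cite{Cheze}, Pereira's criterion is quoted. To find the first integral, the origin is moved through a grid of $N^6$ points, a modified extactic curve is factored at each of them, and a linear system is solved for the resulting cofactor. The analysis relies on Darboux's theorem, on non-composite rational functions and on Ruppert's bound for their spectrum.

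Following an idea of A.~Ferragut and H.~Giacomini \cite{FG}, A.~Bostan, G.~Ch\`eze, T.~Cluzeau and J.-A.~Weil \cite{BCCW} obtain the first integral from minimal polynomials of power series solutions. Their proof uses the Darboux--Jouanolou theorem, the extended L\"uroth theorem and a bound on the spectrum. G.~Ch\`eze and T.~Combot \cite{CC} work with the kernel of an extactic matrix and treat much larger classes of first integrals. The deterministic algorithms of both papers have to get past the bad initial conditions. These two papers are the closest to ours. We take from them, and from \cite{FG}, the idea of looking at the equation of the curve that contains a generic solution. Their algorithms are much faster than the ones below, whose purpose is only to have a short proof.

The prime ideal $I$ of Section \ref{Sect-extactic} is not new either. It is the ideal of the smallest invariant variety containing the diagonal, studied by P.~Bonnet \cite[Section 4]{Bonnet}. The Taylor morphism that defines it is a standard tool of differential algebra, and the comparison of degrees in two sets of variables is modelled on the usual proof of L\"uroth's theorem. What we have not found in the literature is the use made here of these ingredients: the cofactor of the generic curve cannot depend on the generic point, and this gives at once the degree bound and a formula for the first integral.

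\subsection*{Main results}
In both statements, $A,B\in\ZZ[X,Y]$ are not both zero, $\deg A,\deg B\leq d$ and $\|A\|_\infty,\|B\|_\infty\leq\mathcal{H}$, where $d,N\geq1$ and $\mathcal{H}\geq2$. \emph{In polynomial time} means deterministically and with $\big(dN\log(\mathcal{H})\big)^{\bigO(1)}$ binary operations.

\begin{Thm}\label{Thm1}
The following can be done in polynomial time.
\begin{enumerate}
\item Decide whether $D$ has only finitely many irreducible Darboux polynomials of degree at most $N$.
\item If so, compute all of them.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{Thm2}
The following can be done in polynomial time.
\begin{enumerate}
\item Decide whether $D$ has a rational first integral of degree at most $N$.
\item If so, compute one. It is obtained in reduced form, with rational coefficients, and its degree is the least possible.
\end{enumerate}
\end{Thm}

These are Theorems 1 and 2 of \cite{Cheze}, without the assumption that $A$ and $B$ are coprime. The proof of Theorem \ref{Thm2} uses only linear algebra and elementary facts on polynomial rings. The proof of Theorem \ref{Thm1} also uses, as in \cite{Cheze}, the factorization of bivariate polynomials in polynomial time. No result on differential equations is quoted.

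\subsection*{Structure of this paper}
Section \ref{Sect-classic} collects the standard facts that we need. Section \ref{Sect-extactic} contains the main argument and deduces Pereira's criterion from it. Theorems \ref{Thm1} and \ref{Thm2} follow in Sections \ref{Sect-finite} and \ref{Sect-rfi}. Section \ref{Sect-open} asks a question about higher dimensions.

\subsection*{Notations}
For a polynomial $f$, we write $\deg f$ for its total degree, $\|f\|_\infty$ for the maximum and $\|f\|_1$ for the sum of the absolute values of its coefficients.\\
The degree of a reduced fraction $p/q$ is $\max(\deg p,\deg q)$.\\
Irreducible Darboux polynomials are irreducible over $\CC$, and are counted up to a constant factor.\\
We list the monomials in $X,Y$ by non-decreasing degree: $v_1=1$, $v_2=X$, $v_3=Y$, $v_4=X^2$, and so on. Those of degree at most $N$ are $v_1,\dots,v_l$, where $l=(N+1)(N+2)/2$.

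\section{Classical results}\label{Sect-classic}
\subsection{Darboux polynomials}
\begin{Lem}\label{Lem-pencil}
If $D$ has a rational first integral of degree at most $N$, then it has infinitely many irreducible Darboux polynomials of degree at most $N$.
\end{Lem}

\begin{proof}
Let $p/q$ be the first integral, in reduced form. The polynomials $f=p-\lambda q$, $\lambda\in\CC$, are pairwise coprime, and at most one of them is constant. Each is coprime to $q$ and satisfies $qD(f)=fD(q)$, so it divides $D(f)$. Finally, every irreducible factor $\pi$ of such an $f$ is a Darboux polynomial. Indeed, if $f=\pi^eh$ with $\pi\nmid h$, then $\pi^e$ divides $D(f)=e\pi^{e-1}hD(\pi)+\pi^eD(h)$, whence $\pi$ divides $D(\pi)$.
\end{proof}

\subsection{Complexity results}
Polynomials are given in dense representation. The following two tasks can be performed deterministically in time polynomial in the size of their input.

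\begin{enumerate}
\item[(L)] Solving a linear system over $\QQ$, and computing the determinant of a matrix of integer polynomials in at most four variables. (For the determinant, evaluate on an integer grid, use fraction-free elimination and interpolate.) See \cite{Bareiss,GG}.
\item[(F)] Computing the irreducible factors over $\CC$ of a non-zero polynomial of $\ZZ[X,Y]$. As usual, a factor is given over a number field $\QQ[T]/(\varphi)$ and stands for all its conjugates. See \cite{Kaltofen,Trager,DT}.
\end{enumerate}

\section{The extactic curve}\label{Sect-extactic}
\begin{Def}
For $k\geq1$, let $W_k$ be the determinant of the matrix $\big(D^i(v_j)\big)$, where $0\leq i<k$ and $1\leq j\leq k$. The $N$th \emph{extactic curve} of $D$ is $\mathcal{E}_N(D)=W_l$.
\end{Def}

Note that $W_1=1$. The next statement is that of Lagutinskii and Pereira.

\begin{Prop}\label{Prop-divides}
A Darboux polynomial of degree at most $N$ divides $\mathcal{E}_N(D)$.
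\end{Prop}

\begin{proof}
Let $f=\sum_{j\leq l}c_jv_j$ be a Darboux polynomial, with $c=(c_j)\in\CC^l$ non-zero, and let $M$ be the matrix defining $W_l$. As $D$ maps the ideal $(f)$ into itself, the entries $D^i(f)$ of $Mc$ are multiples of $f$. Multiplying by the adjugate of $M$, we see that $f$ divides every entry of $W_l\,c$.
\end{proof}

We come to the main point. Let $U,V$ be two new variables.

\begin{Prop}\label{Prop-main}
Suppose that $W_{k-1}\neq0$ and $W_k=0$, where $k\geq 2$. Expand
\begin{equation}\label{eq-F}
F=\det\begin{pmatrix}
v_1&\cdots&v_k\\
D(v_1)&\cdots&D(v_k)\\
\vdots&&\vdots\\
D^{k-2}(v_1)&\cdots&D^{k-2}(v_k)\\
v_1(U,V)&\cdots&v_k(U,V)
\end{pmatrix}
=\sum_{a,b}X^aY^bf_{a,b}(U,V).
\end{equation}
Then the non-zero $f_{a,b}$ are Darboux polynomials with a common cofactor, and they are not all proportional. The quotient of any two non-proportional ones is a rational first integral of degree at most $\deg v_k$.
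\end{Prop}

\begin{proof}
On $R=\QQ[X,Y,U,V]$ consider the derivation $\delta=A(U,V)\partial_U+B(U,V)\partial_V$. For $G\in R$ put $\overline{G}=G(X,Y,X,Y)$. By Leibniz's rule, the map
$$R\longrightarrow\QQ[X,Y][[t]],\qquad G\longmapsto\sum_{i\geq0}\overline{\delta^i(G)}\,\frac{t^i}{i!}$$
is a ring morphism. Its kernel $I$ is therefore a prime ideal, and clearly $\delta(I)\subseteq I$. By definition,
\begin{equation}\label{eq-I}
\sum_jc_j(X,Y)\,v_j(U,V)\in I\iff\sum_jc_jD^i(v_j)=0\ \textrm{ for all }i\geq0.
\end{equation}

\emph{Step 1: $F$ is a non-zero element of $I$.}
The coefficient of $v_k(U,V)$ in $F$ is $W_{k-1}$, so $F\neq0$. Put $r_i=\big(D^i(v_1),\dots,D^i(v_k)\big)$. As $W_{k-1}\neq0$, the rows $r_0,\dots,r_{k-2}$ are independent over $\QQ(X,Y)$. As $W_k=0$, their span contains $r_{k-1}$. This span is thus stable under $D$, so it contains every $r_i$. Hence $\overline{\delta^i(F)}=\det(r_0,\dots,r_{k-2},r_i)=0$ for all $i$.

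\emph{Step 2: $I$ is principal.}
Since $I$ is prime, it contains an irreducible factor $P$ of $F$. Moreover $I$ is contained in $(U-X,V-Y)$, the kernel of $G\mapsto\overline G$. This inclusion is strict, because $\overline{\delta(U-X)}=A$ and $\overline{\delta(V-Y)}=B$ are not both zero. We get a chain of prime ideals
$$0\subsetneq(P)\subseteq I\subsetneq(U-X,V-Y)\subsetneq(U-X,V-Y,X)\subsetneq(X,Y,U,V).$$
The ring $R$ has Krull dimension $4$ \cite[Corollary 10.13]{Eisenbud}, so $I=(P)$.

\emph{Step 3: $\delta(F)=g(U,V)\,F$ for some polynomial $g$.}
Since $\delta(P)\in I$, we have $\delta(P)=gP$ with $g\in R$. But $\delta$ does not increase the degree in $X,Y$, so $g\in\QQ[U,V]$. Next, the degree of $P$ in $U,V$ is at least $\deg v_k$. Otherwise $P$ would involve only $v_1(U,V),\dots,v_{k-1}(U,V)$, and \eqref{eq-I} would give $W_{k-1}=0$. The degree of $F$ in $U,V$ is $\deg v_k$, so $F/P\in\QQ[X,Y]$. Thus $\delta(F/P)=0$, and $\delta(F)=gF$.

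\emph{Step 4: conclusion.}
Taking the coefficient of $X^aY^b$ in $\delta(F)=gF$, and renaming $U,V$ as $X,Y$, we get $D(f_{a,b})=gf_{a,b}$. If all the $f_{a,b}$ were proportional, then $F$ would be a product $c(X,Y)f(U,V)$ of two non-zero polynomials. This would give $\overline F=cf\neq0$, contrary to Step 1. Finally, if $p$ and $q$ are two non-proportional ones, then $p/q$ is not constant, $qD(p)-pD(q)=0$, and $\deg p,\deg q\leq\deg v_k$ by \eqref{eq-F}.
\end{proof}

In particular, we recover Pereira's criterion.

\begin{Cor}\label{Cor-criterion}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\mathcal{E}_N(D)=0$;
\item[(b)] $D$ has a rational first integral of degree at most $N$;
\item[(c)] $D$ has infinitely many irreducible Darboux polynomials of degree at most $N$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (a)$\Rightarrow$(b), apply Proposition \ref{Prop-main} to the least $k\leq l$ such that $W_k=0$. The implication (b)$\Rightarrow$(c) is Lemma \ref{Lem-pencil}. Finally, (c)$\Rightarrow$(a) follows from Proposition \ref{Prop-divides}, since a non-zero polynomial has finitely many irreducible factors.
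\end{proof}

\begin{Lem}\label{Lem-size}
The determinants $W_k$ and \eqref{eq-F}, for $k\leq l$, can be computed in polynomial time.
\end{Lem}

\begin{proof}
For $f\neq0$ we have $\deg D(f)\leq\deg f+d$ and $\|D(f)\|_1\leq2(d+1)^2\mathcal{H}\,(\deg f)\|f\|_1$. So, for $i,j\leq l$,
$$\deg D^i(v_j)\leq N+ld,\qquad\|D^i(v_j)\|_1\leq\big(2(d+1)^2\mathcal{H}(N+ld)\big)^l.$$
As $l=\bigO(N^2)$, the entries have polynomial size and are obtained in polynomial time by iterating $D$. We conclude with (L).
\end{proof}

\section{$D$ has finitely many irreducible Darboux polynomials}\label{Sect-finite}
The algorithm in this case is the one of \cite{Cheze}, unchanged.\\

\noindent\textbf{\textsf{Lagutinskii--Pereira algorithm}}\\
\textsf{Input:} $D$ and $N$.\\
\textsf{Output:} The irreducible Darboux polynomials of degree at most $N$, or ``Infinitely many''.
\begin{enumerate}
\item Compute $\mathcal{E}_N(D)$. If it is zero, return ``Infinitely many''.
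\item Factor $\mathcal{E}_N(D)$ over $\CC$, and return the irreducible factors $f$ such that $\deg f\leq N$ and $f$ divides $D(f)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The algorithm is correct by Corollary \ref{Cor-criterion} and Proposition \ref{Prop-divides}. The determinant and its factors are obtained in polynomial time by Lemma \ref{Lem-size} and (F). For a factor $f$ given over $\QQ[T]/(\varphi)$, the equation $D(f)=gf$ with $\deg g<d$ is a linear system of polynomial size in the rational coordinates of the coefficients of $g$, and we solve it by (L). The answer is the same for all the conjugates of $f$, because $D$ is defined over $\QQ$.
\end{proof}

\section{$D$ has a rational first integral}\label{Sect-rfi}
Proposition \ref{Prop-main} is already an algorithm. It involves no factorization, no gcd and no choice of an initial condition.\\

\noindent\textbf{\textsf{Algorithm Read-First-Int}}\\
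\textsf{Input:} $D$ and $N$.\\
\textsf{Output:} A rational first integral of degree at most $N$, or ``None''.
\begin{enumerate}
\item Find the least $k\leq l$ such that $W_k=0$. If there is no such $k$, return ``None''.
\item Compute the determinant \eqref{eq-F}, choose two non-proportional polynomials $p,q$ among the $f_{a,b}$, and return $p(X,Y)/q(X,Y)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The answer ``None'' is correct by Corollary \ref{Cor-criterion}, and the other answer is correct by Proposition \ref{Prop-main}. The algorithm runs in polynomial time by Lemma \ref{Lem-size}.

If $D$ has a rational first integral of degree $m$, then $\mathcal{E}_m(D)=0$ by Corollary \ref{Cor-criterion}. By the choice of $k$, this gives $\deg p,\deg q\leq\deg v_k\leq m$. So the output has the least possible degree. Applying this inequality to the reduced form of $p/q$ shows that $p$ and $q$ are coprime.
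\end{proof}

\begin{Rem}
For $D=X\partial_X+2Y\partial_Y$ we find $W_2=X$, $W_3=2XY$, $W_4=0$ and
$$F=\det\begin{pmatrix}
1&X&Y&X^2\\
0&X&2Y&2X^2\\
0&X&4Y&4X^2\\
1&U&V&U^2
\end{pmatrix}=XY\cdot2U^2-X^3\cdot2V.$$
The coefficients $2U^2$ and $-2V$ give the first integral $-X^2/Y$. Here $P=YU^2-X^2V$ and $g=2$. There is no need to remove the extra factor $F/P=2X$.
\end{Rem}

\section{An open question}\label{Sect-open}
The dimension of the plane is used only in Step 2 of the proof of Proposition \ref{Prop-main}. With three variables or more, the ideal $I$ need not be principal, and the extactic polynomial of order $N$ may vanish although there is no rational first integral of degree at most $N$; an example is given in \cite{CC}. For a derivation of $\ZZ[X,Y,Z]$, can the existence of a rational first integral of degree at most $N$ be decided in polynomial time? The argument above does not tell.

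\end{document}
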